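\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\indent Theorem}
\newtheorem{df}{\indent Definition}
\newtheorem{prop}{\indent Proposition}
\newtheorem{lm}{\indent Lemma}
\newtheorem{cy}{\indent Corollary}
\newcommand{\diam}{\operatorname{diam}}
\begin{document}

\title{A short proof that separated free constructions are hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A finitely generated group is {\em hyperbolic} in the sense of Gromov \cite{G} if the geodesic triangles of its Cayley graph are uniformly thin or, equivalently, if it has a finite presentation with a linear isoperimetric inequality \cite[III.H.2]{BH}. Free constructions need not preserve this property, since they can create subgroups isomorphic to ${\bf Z}^2$. Kharlampovich and Myasnikov \cite{KM} found simple algebraic conditions under which it is preserved.

A finitely generated subgroup $U$ of $G$ is {\em quasiisometrically embedded} if the word length in $U$ is at most a constant multiple of the word length in $G$. A subgroup $U$ is {\em conjugate separated} (or almost malnormal) if $U\cap gUg^{-1}$ is finite whenever $g\in G\setminus U$.

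\begin{df} {\rm(\cite{KM})}
Let $\psi:U\to V$ be an isomorphism between subgroups of $G$. The group $\langle G,t\mid t^{-1}ut=\psi(u),\ u\in U\rangle$ is a separated HNN-extension if at least one of $U,V$ is conjugate separated in $G$, and $U\cap gVg^{-1}$ is finite for every $g\in G$.
\end{df}

We give a new proof of the two main theorems of \cite{KM}.

\begin{thm}\label{hnn}
A separated HNN-extension of a hyperbolic group $G$, with both associated subgroups quasiisometrically embedded in $G$, is hyperbolic.
\end{thm}

\begin{thm}\label{am}
Let $U$ and $V$ be isomorphic quasiisometrically embedded subgroups of hyperbolic groups $G_1$ and $G_2$ respectively. If $U$ is conjugate separated in $G_1$, then $G_1\ast_{U=V}G_2$ is hyperbolic.
\end{thm}

Several proofs are known. The original one counts cells in van Kampen diagrams, after a sequence of surgeries and an inductive estimate for quasigeodesic polygons. One can also deduce both theorems from the combination theorem of Bestvina and Feighn \cite{BF}. I.~Kapovich \cite{K} does this for all acylindrical graphs of groups, and proves that the vertex groups are quasiconvex. Dahmani \cite{D} constructs the boundary of the group and applies a dynamical characterization of hyperbolicity; this method was recently taken up in \cite{DMT}. M.~Kapovich and Sardar \cite{KS} reprove the Bestvina--Feighn theorem by building, in six stages, a family of paths with thin triangles.

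The shortest earlier arguments that we know are those of Osin \cite{O} and of Bigdely and Wise \cite{BW}. They rest on the theory of relatively hyperbolic groups, which is needed both to make a conjugate separated subgroup peripheral and to return to ordinary hyperbolicity. They also require the edge groups to be parabolic on both sides, which the hypotheses of Theorem~\ref{hnn} do not provide. For example, in the free group $G=F(a,b,c)$ the subgroups $U=\langle ab,c\rangle$ and $V=\langle a^2,b^2\rangle$ define a separated HNN-extension. A peripheral subgroup containing $V$ contains $a$, $b$ and $ab$, so it equals $G$ if $U$ is parabolic too.

Our proof uses no diagrams, flaring conditions, boundaries or relative hyperbolicity. We project two points to each vertex space lying between them, join the two projections by a geodesic of that space, and take the union of these geodesics. The unions form thin triangles because each vertex space does, and this implies hyperbolicity. Apart from the Bass--Serre tree and the textbook facts recalled in Section~1, everything is proved below.

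The tools have earlier sources. Lemma~\ref{crit} is the ``guessing geodesics'' criterion of Masur and Schleimer \cite{MS} and Bowditch \cite[Proposition 3.1]{B}, and the proof we include follows Bowditch. Projecting a geodesic to an edge space and carrying it across is the basic step in Mitra's construction of ladders \cite{M}. The iterated projections are the gate maps of Behrstock, Hagen and Sisto \cite[Section 8]{BHS}. Lemma~\ref{proj} is standard, and Lemma~\ref{count} is a pigeonhole argument of the kind used in \cite{Sh}. The closest earlier proof in strategy is \cite{KS}. What is new, to our knowledge, is that the geodesics between gates satisfy the criterion directly, by Lemma~\ref{key}. Nothing has to be proved beforehand about distortion, or about the hyperbolicity of a union of vertex spaces.

Section~1 concerns hyperbolic graphs, and Section~2 defines the projections. Section~3 contains the main argument, and Section~4 deduces Theorems~\ref{hnn} and~\ref{am}. In Section~5 we note that the same proof gives the acylindrical combination theorem, including the quasiconvexity of the vertex groups.

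\section{Geodesics in Hyperbolic Graphs}

Graphs are connected and have edges of length $1$. All points considered are vertices, and a path is identified with its set of vertices. We write $d$ for the distance, $N_r(A)$ for the closed $r$-neighbourhood of $A$, and $[x,y]$ for a geodesic. A graph is {\em $\delta$-hyperbolic} if each side of each geodesic triangle lies in the $\delta$-neighbourhood of the union of the other two. A set $Y$ is {\em $\varepsilon$-quasiconvex} if all geodesics with endpoints in $Y$ lie in $N_\varepsilon(Y)$. We take $\delta$ and $\varepsilon$ to be integers.

We use two standard facts.
\begin{itemize}
\item In a $\delta$-hyperbolic graph, a sequence $c_0,\ldots,c_n$ satisfying
$|i-j|/\lambda\le d(c_i,c_j)\le\lambda|i-j|$ (a {\em $\lambda$-quasigeodesic}) is at Hausdorff distance at most $\varepsilon(\delta,\lambda)$ from every geodesic $[c_0,c_n]$ \cite[III.H.1.7]{BH}.
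\item If a group acts on a locally finite graph, freely on the vertices and with finitely many orbits, then the orbit maps are quasiisometries. Hence the group is hyperbolic if the graph is \cite[I.8.19, III.H.1.9]{BH}.
\end{itemize}

\begin{df}
For sets of vertices $A$ and $B$ we write $A\prec_r B$ if $\diam A\le r$ or $A\subset N_r(B)$.
\end{df}

By the triangle inequality,
\begin{equation}\label{trans}
A\prec_r B\ \mbox{ and }\ B\prec_s B'\quad\Longrightarrow\quad A\prec_{2r+s}B'.
\end{equation}

\begin{lm}\label{proj}
Let $Y$ be an $\varepsilon$-quasiconvex set in a $\delta$-hyperbolic graph, and let $a',b'$ be points of $Y$ nearest to $a,b$ respectively. Then $[a',b']\prec_r[a,b]$, where $r=8\delta+2\varepsilon+1$.
\end{lm}

{\em Proof:} Put $s=4\delta+\varepsilon$, and let $p\in[a',b']$ be at distance greater than $s$ from both $a'$ and $b'$. It is within $2\delta$ of a point $q$ on $[a',a]\cup[a,b]\cup[b,b']$. If $q\in[a',a]$, then $a'$ is a point of $Y$ nearest to $q$. This gives $d(q,a')\le2\delta+\varepsilon$ and $d(p,a')\le s$, a contradiction. Likewise $q\notin[b,b']$, so $p\in N_{2\delta}([a,b])$.

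If $[a',b']$ is longer than $r=2s+1$, each of its points is within $s+1$ of such a $p$, and so within $s+1+2\delta\le r$ of $[a,b]$. $\Box$

\begin{lm}\label{crit} {\rm(\cite{MS}, \cite{B})}
Let $h\ge1$ be an integer. Suppose that to all vertices $x,y$ of a graph $\Gamma$ there is assigned a set of vertices $L(x,y)$ such that
\begin{enumerate}
\item[(a)] $L(x,y)$ contains a sequence from $x$ to $y$ with steps of length at most $h$;
\item[(b)] $\diam L(x,y)\le h$ if $d(x,y)\le1$;
\item[(c)] $L(x,y)\subset N_h(L(x,z)\cup L(z,y))$ for all $z$.
\end{enumerate}
Then $\Gamma$ is hyperbolic, and there is an $R$ such that every geodesic $[x,y]$ is at Hausdorff distance at most $R$ from $L(x,y)$.
\end{lm}

{\em Proof:} Let $\alpha$ be a path from $x$ to $y$ of length at most $2^m$. Bisecting it $m$ times and using (c) and (b), we get
\begin{equation}\label{log}
L(x,y)\subset N_{(m+1)h}(\alpha).
\end{equation}
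Fix $n$. Let $\mu$ be the largest value of $d(p,\alpha)$, where $\alpha=[x,y]$ runs over all geodesics of length at most $n$ and $p\in L(x,y)$. It exists by (\ref{log}). Take $\alpha$ and $p$ attaining it, and let $x',y'$ be the first and last points of $\alpha$ within $\ell=\mu+2h+1$ of $p$.

By (c), $p$ is within $2h$ of $L(x,x')\cup L(x',y')\cup L(y',y)$, where the first set is omitted if $x'=x$ and the last if $y'=y$. If $x'\ne x$, the part of $\alpha$ from $x$ to $x'$ is at distance at least $\ell$ from $p$, so $d(p,L(x,x'))\ge\ell-\mu>2h$. The same applies at the other end. Hence $p$ is within $2h$ of $L(x',y')$. Since $d(x',y')\le2\ell$, (\ref{log}) gives
$$\mu\le h\bigl(4+\log_2(2\mu+4h+2)\bigr).$$
This bounds $\mu$ by a number $R_0$ independent of $n$. Thus $L(x,y)\subset N_{R_0}([x,y])$ for all geodesics.

Conversely, a point $q\in[x,y]$ cuts the geodesic into two parts. The sequence in (a) begins on the first part, ends on the second, and stays within $R_0$ of their union. So it has terms $p,p'$ with $d(p,p')\le h$ that are within $R_0$ of the first and second part respectively. Hence $d(q,p)\le R:=3R_0+h$. Finally, (c) shows that $\Gamma$ is $(2R+h)$-hyperbolic. $\Box$

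\section{Trees of Cayley graphs}

To treat both constructions at once, let $H$ be the fundamental group of a finite connected graph of groups \cite{S}. Denote the vertex groups by $G_i\le H$, $i\in I$. Orient the edges. An edge $j$ from $i$ to $i'$ gives subgroups $U_j\le G_i$, $V_j\le G_{i'}$ and an element $t_j\in H$ with $t_j^{-1}U_jt_j=V_j$, where $t_j=1$ on a maximal subtree. The Bass--Serre tree $T$ has vertices $gG_i$ and edges $gU_j$ ($g\in H$), and the edge $gU_j$ goes from $gG_i$ to $gt_jG_{i'}$. Cosets with different indices are regarded as distinct.

We assume throughout that {\em all $G_i$ are hyperbolic, and all $U_j$, $V_j$ are quasiisometrically embedded in their vertex groups}. Fix finite generating sets $S_i$ of $G_i$, and let $\delta$ be a common hyperbolicity constant of the Cayley graphs.

Let $\Gamma$ be the graph with vertex set $H\times I$ and two kinds of edges:
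\begin{itemize}
\item {\em inner edges}, joining $(g,i)$ to $(gs,i)$ for $s\in S_i$;
\item {\em rungs}, joining $(g,i)$ to $(gt_j,i')$ for each edge $j$ from $i$ to $i'$.
\end{itemize}
For an HNN-extension this is the usual Cayley graph. In general $\Gamma$ is connected and locally finite, and $H$ acts on its vertices freely with finitely many orbits. So $H$ is hyperbolic if $\Gamma$ is.

For a vertex $v=gG_i$ of $T$, the set $gG_i\times\{i\}$ with its inner edges is a copy $\Gamma_v$ of the Cayley graph of $G_i$. Each vertex $x$ of $\Gamma$ lies in exactly one $\Gamma_v$, and we write $\bar x=v$. The map $x\mapsto\bar x$ commutes with $H$, and sends the ends of a rung to adjacent vertices of $T$. If $v,w$ are the ends of the edge $gU_j$, the rungs between $\Gamma_v$ and $\Gamma_w$ define a bijection $c\mapsto c^*$ from a set $Y_{wv}\subset\Gamma_w$ to a set $Y_{vw}\subset\Gamma_v$. These sets are $gU_j\times\{i\}$ and $gt_jV_j\times\{i'\}$, in some order.

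From now on, for $a,b\in\Gamma_v$, the symbol $[a,b]$ denotes a fixed geodesic {\em of the graph $\Gamma_v$}. Distances, neighbourhoods and $\prec$ refer {\em to $\Gamma$} unless we say otherwise. The inclusion $\Gamma_v\subset\Gamma$ does not increase distances, so an upper bound obtained in $\Gamma_v$ also holds in $\Gamma$.

For adjacent $v,w$ and $a\in\Gamma_w$, choose a point $a'\in Y_{wv}$ nearest to $a$ in the metric of $\Gamma_w$, and put $\pi_{wv}(a)=(a')^*$. This defines $\pi_{wv}:\Gamma_w\to Y_{vw}$. If $a\in Y_{wv}$, then $\pi_{wv}(a)=a^*$ is adjacent to $a$.

\begin{lm}\label{step}
There is an integer $C$ such that, for all adjacent $v,w$ and all $a,b\in\Gamma_w$,
$$[\pi_{wv}(a),\pi_{wv}(b)]\prec_C[a,b].$$
\end{lm}

{\em Proof:} Fix a finite generating set of each $U_j$, and conjugate it by $t_j$ to generate $V_j$. For the resulting word metrics on cosets, $c\mapsto c^*$ is an isometry from $Y_{wv}$ to $Y_{vw}$. Join any $c,e\in Y_{wv}$ by a sequence that is geodesic in this word metric. The sequence and its image are $\lambda$-quasigeodesics in $\Gamma_w$ and $\Gamma_v$, where $\lambda$ depends only on the finitely many embeddings of edge groups. With $\varepsilon=\varepsilon(\delta,\lambda)$, it follows that $Y_{wv}$ is $\varepsilon$-quasiconvex in $\Gamma_w$ and that $[c^*,e^*]\subset N_{2\varepsilon+1}([c,e])$. Taking $c=a'$, $e=b'$ and using Lemma~\ref{proj} in $\Gamma_w$, we obtain
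$$[\pi_{wv}(a),\pi_{wv}(b)]\prec_{2\varepsilon+1}[a',b']\prec_r[a,b].$$
Now apply (\ref{trans}). $\Box$

\begin{df}
For $x\in\Gamma$ and a vertex $v$ of $T$, define $x_v\in\Gamma_v$ by induction on the distance from $\bar x$ to $v$. Put $x_{\bar x}=x$, and $x_v=\pi_{wv}(x_w)$ if $w$ is the neighbour of $v$ in the direction of $\bar x$. For $x,y\in\Gamma$ put
$$\sigma_v(x,y)=[x_v,y_v],\qquad L(x,y)=\bigcup_{v\in[\bar x,\bar y]}\sigma_v(x,y),$$
where $[\bar x,\bar y]$ is the segment in $T$.
\end{df}

\section{Acylindrical splittings}

In this section we assume in addition that, for some $k\ge1$,
\begin{quote}
$(\ast)$ \ every segment of length $k$ in $T$ has finite pointwise stabilizer in $H$.
\end{quote}

\begin{prop}\label{main}
The sets $L(x,y)$ satisfy the hypotheses of Lemma~\ref{crit}. Consequently $\Gamma$ and $H$ are hyperbolic.
\end{prop}

The proof needs two lemmas.

\begin{lm}\label{count}
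For every $r$ there is a number $M(r)$ such that, if $v,w$ are at distance $k$ in $T$, then $\Gamma_v\cap N_r(\Gamma_w)$ has at most $M(r)$ points.
\end{lm}

{\em Proof:} Consider the pairs $(x,y)$ such that $d(x,y)\le r$ and $\bar x,\bar y$ are at distance $k$. They fall into finitely many $H$-orbits. Choose representatives $(x_l,y_l)$, and let $F_l$ be the subgroup fixing both $\bar x_l$ and $\bar y_l$. It is finite by $(\ast)$. The elements of $H$ carrying $(x_l,y_l)$ into $\Gamma_v\times\Gamma_w$ are those carrying $(\bar x_l,\bar y_l)$ to $(v,w)$. If there are any, they form one coset of $F_l$. So $M(r)=\sum_l|F_l|$ will do. $\Box$

\begin{lm}\label{key}
There is an integer $D$ such that $\sigma_v(x,y)\prec_D L(x,y)$ for all $x,y\in\Gamma$ and all vertices $v$ of $T$, including those outside $[\bar x,\bar y]$.
\end{lm}

{\em Proof:} Write $\sigma_v$ for $\sigma_v(x,y)$. Let $v=v_0,\ldots,v_n$ be the shortest path in $T$ from $v$ to $[\bar x,\bar y]$. For $i<n$, the vertex $v_{i+1}$ is the neighbour of $v_i$ in the direction of both $\bar x$ and $\bar y$. Hence $\sigma_{v_i}\prec_C\sigma_{v_{i+1}}$ by Lemma~\ref{step}. Put $m=\min(n,k)$. Applying (\ref{trans}) repeatedly, starting from the end $v_m$, we get
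$$\sigma_v\prec_{2kC}\sigma_{v_m}.$$
If $m=n$, then $\sigma_{v_m}\subset L(x,y)$ and we are done. Otherwise $m=k$, and either $\diam\sigma_v\le2kC$ or $\sigma_v\subset\Gamma_v\cap N_{2kC}(\Gamma_{v_k})$. In the last case $\sigma_v$ is a path with at most $M(2kC)$ vertices, so its diameter is at most $M(2kC)$. Take $D=\max(2kC,M(2kC))$. $\Box$

\medskip
{\em Proof of Proposition~\ref{main}:} We check the three conditions with $h=\max(C+1,\delta+D)$.

(a) The set $L(x,y)$ is a union of paths, of which the first contains $x$ and the last contains $y$. It suffices to show that consecutive paths come within $C+1$ of each other. Let $v,w$ be consecutive on $[\bar x,\bar y]$, with $v$ nearer to $\bar x$. Then $x_w=\pi_{vw}(x_v)$. Also $y_v=\pi_{wv}(y_w)$ lies in $Y_{vw}$, so $\pi_{vw}(y_v)$ is adjacent to $y_v$. By Lemma~\ref{step},
$$[x_w,\pi_{vw}(y_v)]\prec_C[x_v,y_v].$$
In either of the two alternatives, the point $x_w\in\sigma_w(x,y)$ is within $C+1$ of $\sigma_v(x,y)$.

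(b) If $x=y$, or if $x,y$ span an inner edge, then $L(x,y)=\{x,y\}$. If they span a rung, then $x_{\bar y}=y$ and $y_{\bar x}=x$, so again $L(x,y)=\{x,y\}$.

(c) Put $L'=L(x,z)\cup L(z,y)$, and let $v\in[\bar x,\bar y]$. Since $\Gamma_v$ is $\delta$-hyperbolic,
$$\sigma_v(x,y)\subset N_\delta\bigl(\sigma_v(x,z)\cup\sigma_v(z,y)\bigr).$$
Since $T$ is a tree, $v$ lies on $[\bar x,\bar z]$ or on $[\bar z,\bar y]$. So one of the two paths on the right is contained in $L'$, and their common point $z_v$ belongs to $L'$. By Lemma~\ref{key}, the other path either lies in $N_D(L')$ or has diameter at most $D$. In the second case it lies in $N_D(L')$ as well, because it contains $z_v$. Thus $\sigma_v(x,y)\subset N_{\delta+D}(L')$. $\Box$

\section{HNN-extensions and amalgamated products}

It remains to verify $(\ast)$. In both cases $k=3$ works.

\medskip
{\em Proof of Theorem~\ref{hnn}:} Replacing $t$ by $t^{-1}$ if necessary, we may suppose that $U$ is conjugate separated. The group acts transitively on the edges of $T$, so it is enough to consider a segment of length $3$ whose middle edge is $U$. The vertex $G$ is an end of this edge, and therefore lies on a second edge of the segment.

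If the second edge leaves $G$, it is $gU$ with $g\in G\setminus U$, and its stabilizer is $gUg^{-1}$. If it enters $G$, it is $gt^{-1}U$ with $g\in G$, and its stabilizer is $gVg^{-1}$. So the pointwise stabilizer of the segment lies in $U\cap gUg^{-1}$ with $g\in G\setminus U$, or in $U\cap gVg^{-1}$ with $g\in G$. Both groups are finite by Definition~1, and Proposition~\ref{main} applies. $\Box$

\medskip
{\em Proof of Theorem~\ref{am}:} Again take a segment of length $3$ with middle edge $U$. Its other edge at the vertex $G_1$ is $gU$ with $g\in G_1\setminus U$. Its pointwise stabilizer lies in the finite group $U\cap gUg^{-1}$, and Proposition~\ref{main} applies. $\Box$

\section{Graphs of groups and quasiconvexity}

The argument has also proved the following known theorem (see \cite{BF}, \cite{K}, \cite{D}).

\begin{thm}\label{acyl}
Let $H$ be the fundamental group of a finite graph of hyperbolic groups whose edge groups are quasiisometrically embedded in the adjacent vertex groups. Suppose that, for some $k\ge1$, all segments of length $k$ in the Bass--Serre tree have finite pointwise stabilizers. Then $H$ is hyperbolic, and its vertex groups are quasiconvex in $H$.
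\end{thm}

{\em Proof:} Hyperbolicity is Proposition~\ref{main}. If $x,y\in\Gamma_v$, then $L(x,y)\subset\Gamma_v$. By Lemma~\ref{crit}, every geodesic of $\Gamma$ from $x$ to $y$ lies in $N_R(\Gamma_v)$. So the orbit $G_i\times\{i\}$ of $G_i$ is quasiconvex in $\Gamma$. Quasiisometries of hyperbolic graphs preserve quasiconvexity, by the first fact in Section~1, and hence $G_i$ is quasiconvex in $H$. $\Box$

\medskip
Together with Section~4, this recovers two further results of \cite{KM} (Theorems~5 and~7 of the arXiv version).

\begin{cy}
In Theorem~\ref{hnn} the group $G$ is quasiconvex in the HNN-extension. In Theorem~\ref{am} the groups $G_1$ and $G_2$ are quasiconvex in the amalgamated product.
\end{cy}

\end{document}
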